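\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{Pseudo}_{\simeq}}
\newcommand{\Tr}{\mathbf{Trans}}
\newcommand{\vc}{\mathbin{\square}}
\newcommand{\vi}{\boxminus}
\newcommand{\rr}{\Rightarrow}
\newcommand{\pf}{\rightsquigarrow}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Gauges on track categories and translation cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N10, 18G90, 55S35}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baues and Muro that translation cohomology classifies abelian track categories equipped with a homotopy class of endo-pseudofunctors. Obstruction theory is replaced by linear algebra in an abelian group of gauges.
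\end{abstract}

\maketitle

\section*{Introduction}

The maps of a homotopy theory and the tracks between them, that is, the homotopy classes of homotopies, form a category $\A$ enriched in groupoids. Identifying maps joined by a track gives the homotopy category $\C$. If the groups of self-tracks are abelian they assemble into a natural system $D$ on $\C$, see \cite{BJ}, and by \cite{P1}, \cite{BD} the track category $\A$ is classified by an element
\begin{equation}\label{one}
\cl{\A}\in H^3(\C,D).
\end{equation}
In the stable case the suspension acts on $\A$ as a pseudofunctor $\varphi$, which induces an endomorphism $(t,\bar t)$ of $(\C,D)$. The main theorem of Baues and Muro \cite{BM} classifies such pairs $(\A,[\varphi])$ by an element of translation cohomology
\begin{equation}\label{two}
\cl{\A,[\varphi]}\in H^3(t,\bar t).
\end{equation}

The only proof of (\ref{two}) known to us is the original one. It takes (\ref{one}) and an existence theorem for pseudofunctors from \cite{BJP} as input. It then develops obstruction theories for $1$-cells and $2$-cells, through long computations with composite tracks, and concludes by means of exact sequences for functors.

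Here we prove (\ref{one}) and (\ref{two}) together, starting from the definitions. A \emph{gauge} on $\A$ attaches a group element to each track and records in a $2$-cochain $m$ the failure of this assignment to respect horizontal composition. Gauges can be added and pulled back along pseudofunctors, and $\delta m$ is a $3$-cocycle of $\C$. We single out gauges $\omega$, called \emph{charts}, for which a pseudofunctor $\varphi$ is determined up to homotopy by $\varphi^*\omega$. The class (\ref{two}) is then represented by
$$(\delta m,\ \bar t_*\omega-\varphi^*\omega).$$
The cocycle conditions, the independence of choices and the behaviour under composition all follow from $\delta\delta=0$ and the linearity of pull-back. The only work with tracks consists in applying a gauge once to each axiom.

The ingredients have precedents. The cochain $m$ is a relative cocycle in the sense of T.~Pirashvili's proof of (\ref{one}), see \cite{P2} and \cite{BJP} 2.3; compare also \cite{MP}. We realize cocycles over a free category, a classical device, compare \cite{MW} and \cite{BW}. In the one-object case, monoidal groupoids and their functors are classified by transporting the structure to a skeleton, see \cite{Si}, \cite{BL} and \cite{CCH}, and a chart can be read as a pseudofunctor to a many-object skeleton of this kind. To prove (\ref{two}) along that route one would construct the skeleton as a bicategory, transport pseudofunctors and homotopies to it, and return to track categories by a strictification theorem. Our contribution is to work instead with the group of all gauges, which makes these three steps unnecessary.

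Sections \ref{track} and \ref{coh} fix notation, and the Appendix lists the axioms of pseudofunctors and homotopies. The classification is stated in Section \ref{class}. Section \ref{gauges} introduces gauges and states two propositions about them, from which the classification is deduced in Section \ref{pfmain}. The propositions are proved in Sections \ref{pfgauge} and \ref{pfpull}. In Section \ref{compare} we check that our bijection is the one in \cite{BM}.

\section{Track categories and pseudofunctors}\label{track}

A \emph{track category} $\A$ is a small category enriched in groupoids. Its $1$-cells are called \emph{maps} and form a category $\A_0$. Its $2$-cells are called \emph{tracks}. We write $\alpha\beta$ for horizontal composites, $\alpha'\vc\alpha$ for vertical composites, $\alpha^\vi$ for inverses and $0^\square$ for identity tracks. In all formulas $\alpha\colon f\rr f'$, $\beta\colon g\rr g'$ and $\gamma\colon h\rr h'$.

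A \emph{natural system} $D$ on a small category $\C$ consists of an abelian group $D_x$ for each morphism $x$, with homomorphisms
$$D_y\to D_{xy},\ a\mapsto x\cdot a,\qquad D_x\to D_{xy},\ a\mapsto a\cdot y,$$
which form commuting unital left and right actions \cite{BW}. A \emph{morphism} $(t,\bar t)\colon(\C,D)\to(\C',D')$ is a functor $t\colon\C\to\C'$ with a natural transformation $\bar t\colon D\rr t^*D'$, where $(t^*D')_x=D'_{tx}$. An endomorphism of $(\C,D)$ is called a \emph{translation}.

An \emph{extension} of $\C$ by $D$ is a track category $\A$ with the following structure. There is a full functor $p\colon\A_0\to\C$, the identity on objects, such that $pf=pf'$ if and only if there is a track $f\rr f'$. There are isomorphisms $\sigma_f\colon D_{pf}\cong\operatorname{Aut}(f)$ such that
\begin{align}
\alpha\vc\sigma_f(a)&=\sigma_{f'}(a)\vc\alpha,\label{ext1}\\
\sigma_f(a)\,\sigma_g(a')&=\sigma_{fg}(a\cdot g+f\cdot a').\label{ext2}
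\end{align}
Here and below a map $f$ acts on a natural system over $\C$ through $pf$. These are the linear track extensions of \cite{BD}. In the language of \cite{BM} they are the abelian track categories $\A$ with an isomorphism $\chi\colon\pi\A\cong(\C,D)$.

A pseudofunctor $\varphi\colon\A\pf\B$ between extensions \emph{lies over} $(t,\bar t)$ if
\begin{equation}\label{over}
p(\varphi f)=t(pf)\qquad\text{and}\qquad\varphi(\sigma_f(a))=\sigma_{\varphi f}(\bar t a).
\end{equation}
By (H1) in the Appendix and (\ref{ext1}), this depends only on the homotopy class $[\varphi]$. Every homotopy class has a reduced representative (Lemma \ref{reduce}), and composites of reduced pseudofunctors are reduced. \emph{Outside the Appendix all pseudofunctors are therefore taken to be reduced.}

\section{Cohomology of categories and translation cohomology}\label{coh}

A normalized $n$-cochain $c\in\bar F^n(\C,D)$ assigns an element of $D_{x_1\cdots x_n}$ to each composable sequence $(x_1,\dots,x_n)$, and vanishes when some $x_i$ is an identity. The differential is
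\begin{multline*}
\delta c(x_0,\dots,x_n)=x_0\cdot c(x_1,\dots,x_n)+\sum_{i=1}^n(-1)^ic(x_0,\dots,x_{i-1}x_i,\dots,x_n)\\
+(-1)^{n+1}c(x_0,\dots,x_{n-1})\cdot x_n,
\end{multline*}
and the cohomology is denoted by $H^*(\C,D)$.

A translation $(t,\bar t)$ gives two cochain maps $\bar t_*,t^*\colon\bar F^*(\C,D)\to\bar F^*(\C,t^*D)$. The \emph{translation cohomology} $H^*(t,\bar t)$ of \cite{BM} is the cohomology of
$$\bar F^n(\C,D)\oplus\bar F^{n-1}(\C,t^*D),\qquad(c,b)\mapsto(\delta c,\ \bar t_*c-t^*c-\delta b).$$
It lies in the exact sequence
$$H^2(\C,D)\xrightarrow{\bar t_*-t^*}H^2(\C,t^*D)\xrightarrow{\ \partial\ }H^3(t,\bar t)\xrightarrow{\ j\ }H^3(\C,D)\xrightarrow{\bar t_*-t^*}H^3(\C,t^*D),$$
where $j[c,b]=[c]$ and $\partial[s]=[0,-s]$. For the sign of $\partial$ see Remark \ref{sign}.

\section{Classification of translation track categories}\label{class}

Fix a translation $(t,\bar t)$ of $(\C,D)$. Let $\Ps(\C,D)$ be the category of extensions of $\C$ by $D$ and homotopy classes of pseudofunctors over the identity of $(\C,D)$.

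An object of $\Tr(t,\bar t)$, called a \emph{translation track category}, is a pair $(\A,[\varphi])$ where $\A$ is such an extension and $\varphi\colon\A\pf\A$ lies over $(t,\bar t)$. A morphism $(\A,[\varphi])\to(\B,[\psi])$ is a morphism $[\theta]$ of $\Ps(\C,D)$ with $\theta\varphi\simeq\psi\theta$. Given a $2$-cocycle $s\in\bar F^2(\C,t^*D)$, let $\varphi+s$ agree with $\varphi$ on objects, maps and tracks, and put
$$(\varphi+s)_{f,g}=\sigma_{\varphi(fg)}(s(pf,pg))\vc\varphi_{f,g}.$$

The following statement contains \cite{BM} 6.2 and 6.3.

\begin{thm}[Baues--Muro]\label{main}
The categories $\Ps(\C,D)$ and $\Tr(t,\bar t)$ are groupoids, and there are bijections
\begin{align*}
\pi_0\Ps(\C,D)&\cong H^3(\C,D),&\A&\mapsto\cl{\A},\\
\pi_0\Tr(t,\bar t)&\cong H^3(t,\bar t),&(\A,[\varphi])&\mapsto\cl{\A,[\varphi]},
\end{align*}
such that $j\cl{\A,[\varphi]}=\cl{\A}$. The rule $(\A,[\varphi])+[s]=(\A,[\varphi+s])$ defines an action of $H^2(\C,t^*D)$ on $\Tr(t,\bar t)$ which leaves the classes $[\theta]$ unchanged, and
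$$\cl{\A,[\varphi+s]}=\cl{\A,[\varphi]}+\partial[s].$$
\end{thm}

\section{Gauges and cochains}\label{gauges}

Let $\A$ be an extension of $\C$ by $D$, and let $E$ be any natural system on $\C$. Since $p$ is full, $p^*$ identifies $\bar F^*(\C,E)$ with the subcomplex of $\bar F^*(\A_0,p^*E)$ formed by the cochains which depend only on the homotopy classes of their arguments.

\begin{defn}
An $E$-valued \emph{gauge} on $\A$ is a pair $\omega=(d,m)$, where $d$ assigns an element $d\alpha\in E_{pf}$ to each track $\alpha\colon f\rr f'$, and $m\in\bar F^2(\A_0,p^*E)$, such that
\begin{align}
d(\alpha'\vc\alpha)&=d\alpha'+d\alpha,\tag{G1}\\
d(\alpha\beta)&=d\alpha\cdot g+f\cdot d\beta+m(f',g')-m(f,g).\tag{G2}
\end{align}
It has \emph{type} $\lambda\colon D\rr E$ if $d\sigma_f(a)=\lambda a$ for all $f$ and $a$. A \emph{chart} is a $D$-valued gauge whose type is the identity.
\end{defn}

The tracks between two homotopic maps $f,f'$ form a torsor under $\operatorname{Aut}(f)$. Hence, for a chart,
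\begin{equation}\label{bij}
d\colon\{\text{tracks }f\rr f'\}\longrightarrow D_{pf}\quad\text{is a bijection.}
\end{equation}

The $E$-valued gauges form an abelian group, and a natural transformation $\lambda\colon E\rr E'$ induces $\lambda_*(d,m)=(\lambda d,\lambda m)$. There are two evident families of gauges of type $0$. A cochain $b\in\bar F^2(\C,E)$ gives the gauge $(0,b)$, which we again call $b$. A cochain $u\in\bar F^1(\A_0,p^*E)$ gives the gauge
$$\nabla u=\bigl(\alpha\mapsto u(f)-u(f'),\ \delta u\bigr).$$
We write $\omega\sim\omega'$ if $\omega-\omega'=\nabla u$ for some $u$.

\begin{prop}\label{gauge}\
\begin{enumerate}
\item For every gauge $\omega=(d,m)$, the cochain $c(\omega)=\delta m$ is a $3$-cocycle of $\C$. We call it the \emph{curvature} of $\omega$.
\item If $\omega$ and $\omega'$ have the same type, then $\omega'\sim\omega+b$ for some $b\in\bar F^2(\C,E)$. Moreover $b\sim0$ if and only if $b$ is a coboundary in $\bar F^*(\C,E)$.
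\item Every extension has a chart.
\item Every $3$-cocycle in $\bar F^3(\C,D)$ is the curvature of a chart on some extension of $\C$ by $D$.
\end{enumerate}
\end{prop}

Clearly $c(\omega+b)=c(\omega)+\delta b$ and $c(\lambda_*\omega)=\lambda_*c(\omega)$, and $\sim$ preserves type and curvature.

Now let $\varphi\colon\A\pf\B$ lie over a morphism $(t,\bar t)\colon(\C,D)\to(\C',D')$. The \emph{pull-back} of an $E$-valued gauge $\omega=(d,m)$ on $\B$ is $\varphi^*\omega=(d^\varphi,m^\varphi)$, where
\begin{equation}\label{pullback}
d^\varphi\alpha=d(\varphi\alpha),\qquad m^\varphi(f,g)=m(\varphi f,\varphi g)+d\varphi_{f,g}.
\end{equation}

\begin{prop}\label{pull}\
\begin{enumerate}
\item The pair $\varphi^*\omega$ is a $t^*E$-valued gauge of curvature $t^*c(\omega)$. Pull-back is additive, commutes with the operators $\lambda_*$ and preserves $\sim$. Moreover $\varphi^*b=t^*b$ and $(\psi\varphi)^*=\varphi^*\psi^*$.
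\item Let $\omega$ be a chart on $\B$. Then $\varphi^*\omega$ has type $\bar t$. Conversely, every gauge on $\A$ of type $\bar t$ and curvature $t^*c(\omega)$ equals $\varphi^*\omega$ for some $\varphi$ over $(t,\bar t)$. The values $\varphi f$ can be prescribed arbitrarily, subject to $p(\varphi f)=t(pf)$ and $\varphi1=1$.
\item Let $\omega$ be a chart on $\B$, and let $\varphi,\psi$ lie over $(t,\bar t)$. Then $\varphi\simeq\psi$ if and only if $\varphi^*\omega\sim\psi^*\omega$.
\end{enumerate}
\end{prop}

In particular, a pseudofunctor over the identity pulls charts back to charts of the same curvature.

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection*{Extensions}
By Proposition \ref{gauge} (2) and (3), an extension $\A$ has a chart $\omega$, and its charts are exactly the gauges $\omega'\sim\omega+e$ with $e\in\bar F^2(\C,D)$. Their curvatures $c(\omega)+\delta e$ fill out one cohomology class, which we call $\cl{\A}$. By Proposition \ref{pull} (1) and (2), there is a morphism $\A\to\B$ in $\Ps(\C,D)$ if and only if $\A$ and $\B$ have charts of equal curvature, that is, if and only if $\cl{\A}=\cl{\B}$. All classes occur by Proposition \ref{gauge} (4). This is the first bijection.

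Given a morphism $[\theta]\colon\A\to\B$ and a chart $\omega$ on $\B$, Proposition \ref{pull} (2) for the chart $\theta^*\omega$ yields $\theta'\colon\B\pf\A$ over the identity with $\theta'^*\theta^*\omega=\omega$. Then $\theta\theta'$ fixes the chart $\omega$ and $\theta'\theta$ fixes the chart $\theta^*\omega$. Both are homotopic to identities by Proposition \ref{pull} (3). So $\Ps(\C,D)$ is a groupoid, and hence so is $\Tr(t,\bar t)$.

\subsection*{The characteristic class}
We say that $(c,b)$ \emph{represents} $(\A,[\varphi])$ if there is a chart $\omega$ on $\A$ with
\begin{equation}\label{rep}
c(\omega)=c\qquad\text{and}\qquad\bar t_*\omega\sim\varphi^*\omega+b.
\end{equation}
By Proposition \ref{pull} (3) this depends only on $[\varphi]$. Every chart admits such a $b$, since $\bar t_*\omega$ and $\varphi^*\omega$ both have type $\bar t$. Taking curvatures gives $\bar t_*c=t^*c+\delta b$, so $(c,b)$ is a translation cocycle. For a chart $\omega'\sim\omega+e$ we have
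$$c(\omega')=c+\delta e,\qquad\bar t_*\omega'-\varphi^*\omega'\sim b+\bar t_*e-t^*e.$$
By Proposition \ref{gauge} (2), the representing pairs are therefore exactly the pairs
$$(c,b)+(\delta e,\ \bar t_*e-t^*e-\delta v),\qquad e\in\bar F^2(\C,D),\ v\in\bar F^1(\C,t^*D).$$
They fill out one class in $H^3(t,\bar t)$, which we call $\cl{\A,[\varphi]}$. Clearly $j\cl{\A,[\varphi]}=\cl{\A}$.

\subsection*{Invariance and injectivity}
Let $(c,b)$ represent $(\B,[\psi])$ by means of the chart $\omega$, and let $\theta\colon\A\pf\B$ lie over the identity. Pulling back (\ref{rep}) gives $\bar t_*(\theta^*\omega)\sim(\psi\theta)^*\omega+b$. Since $(\theta\varphi)^*\omega=\varphi^*(\theta^*\omega)$, Proposition \ref{pull} (3) shows that
\begin{equation}\label{key}
\psi\theta\simeq\theta\varphi\quad\Longleftrightarrow\quad\bar t_*(\theta^*\omega)\sim\varphi^*(\theta^*\omega)+b.
\end{equation}
Thus if $[\theta]$ is a morphism $(\A,[\varphi])\to(\B,[\psi])$, then $(c,b)$ also represents $(\A,[\varphi])$, and the two classes agree. Conversely, if the classes agree, then $(c,b)$ represents $(\A,[\varphi])$ by means of some chart $\omega_\A$. Proposition \ref{pull} (2) gives $\theta$ with $\theta^*\omega=\omega_\A$, and $[\theta]$ is a morphism by (\ref{key}).

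\subsection*{Surjectivity}
Given a translation cocycle $(c,b)$, take an extension $\A$ with a chart $\omega$ of curvature $c$. The gauge $\bar t_*\omega-b$ has type $\bar t$ and curvature $\bar t_*c-\delta b=t^*c$. By Proposition \ref{pull} (2) it equals $\varphi^*\omega$ for some $\varphi\colon\A\pf\A$ over $(t,\bar t)$. Then $(c,b)$ represents $(\A,[\varphi])$.

\subsection*{The action}
Let $s$ be a $2$-cocycle and $\omega$ any chart on $\A$. By Proposition \ref{pull} (2), the gauge $\varphi^*\omega+s$ is the pull-back of $\omega$ along a pseudofunctor which agrees with $\varphi$ on maps. By (\ref{bij}) and (\ref{pullback}) this pseudofunctor is $\varphi+s$. Hence
$$(\varphi+s)^*\omega=\varphi^*\omega+s,$$
and by Propositions \ref{gauge} (2) and \ref{pull} (3) the class $[\varphi+s]$ depends only on $[\varphi]$ and $[s]$. Let $[\theta]\colon(\A,[\varphi])\to(\B,[\psi])$ be a morphism. The pull-backs of a chart on $\B$ along $\theta\varphi$ and $\psi\theta$ both increase by $s$ when $s$ is added to $\varphi$ and $\psi$, so $[\theta]$ remains a morphism. Finally, if $(c,b)$ represents $(\A,[\varphi])$, then $(c,b-s)$ represents $(\A,[\varphi+s])$ by (\ref{rep}). \qed

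\begin{rem}
The obstruction theory for $1$-cells in \cite{BM} is a consequence as well. Let $\omega_\A,\omega_\B$ be charts on two extensions, and let $(t,\bar t)\colon(\C,D)\to(\C',D')$. By Propositions \ref{gauge} and \ref{pull}, the relation $\bar t_*\omega_\A\sim\varphi^*\omega_\B+b$ identifies homotopy classes of pseudofunctors over $(t,\bar t)$ with solutions of $\delta b=\bar t_*c(\omega_\A)-t^*c(\omega_\B)$ modulo coboundaries. So they exist if and only if $\bar t_*\cl{\A}=t^*\cl{\B}$, and they then form a torsor under $H^2(\C,t^*D')$.
\end{rem}

\section{Proof of Proposition \ref{gauge}}\label{pfgauge}

(1) Expanding each term twice by (G2) gives
\begin{equation}\label{assoc}
d(\alpha(\beta\gamma))-d((\alpha\beta)\gamma)=\delta m(f',g',h')-\delta m(f,g,h).
\end{equation}
The left side is zero, so $\delta m$ belongs to the subcomplex $\bar F^*(\C,E)$. It is a cocycle because $\delta\delta=0$.

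For (2) and (3), choose a map $\ell x$ over each morphism $x$ of $\C$, with $\ell1=1$. Choose tracks $\rho_f\colon f\rr\ell(pf)$, with $\rho_{\ell x}=0^\square$. Each track $\alpha$ then gives a self-track
$$\hat\alpha=\rho_{f'}\vc\alpha\vc\rho_f^\vi.$$

(2) Write $\omega'-\omega=(d,m)$, a gauge of type $0$, and put $u(f)=d\rho_f$. From $d\hat\alpha=0$ we get $d\alpha=u(f)-u(f')$. Hence $(d,m)-\nabla u$ has the form $(0,b)$, and (G2) says that $b$ depends only on homotopy classes. For the second claim, an equation $(0,b)=\nabla u$ says precisely that $u$ depends only on homotopy classes and that $b=\delta u$.

(3) Put $d\alpha=\sigma^{-1}(\hat\alpha)$ and $m(f,g)=-d(\rho_f\rho_g)$. Then (G1) is clear, and $d\sigma_f(a)=a$ by (\ref{ext1}). The cochain $m$ is normalized since $\rho_1=0^\square$ and $d\rho_f=0$. By (\ref{ext2}) and the interchange law,
$$\sigma(d\alpha\cdot g+f\cdot d\beta)=\hat\alpha\hat\beta=(\rho_{f'}\rho_{g'})\vc(\alpha\beta)\vc(\rho_f\rho_g)^\vi.$$
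Applying $d$ gives (G2).

(4) Let $\A_0$ be the free category whose maps are the composable words in the morphisms of $\C$, and let $p$ multiply out a word. Given the cocycle $c$, define $m$ by induction on the length of its first argument:
$$m(1,g)=0,\qquad m(xf,g)=x\cdot m(f,g)-c(x,f,g).$$
Here $x$ is a letter and $1$ is an empty word. As $c$ is normalized, $m(f,1)=0$ and $m(x,g)=0$. So $z=\delta m-c$ is a normalized cocycle of $\A_0$ which vanishes whenever its first argument is a letter. The equation $\delta z(x,f,g,h)=0$ now reads $z(xf,g,h)=x\cdot z(f,g,h)$. By induction $z=0$, that is, $\delta m=c$.

For words with $pf=pf'$, let the tracks $f\rr f'$ be the triples $\alpha=(f,a,f')$ with $a\in D_{pf}$, and put $d\alpha=a$. Take (G1) and (G2) as the definitions of the two compositions. The interchange law holds because the right side of (G2) is additive under vertical composition. Horizontal composition is unital because $m$ is normalized. It is associative by (\ref{assoc}), which used only (G2), and whose right side vanishes since $\delta m=c$. The isomorphisms $\sigma_f(a)=(f,a,f)$ satisfy (\ref{ext1}) and (\ref{ext2}). We obtain an extension on which $(d,m)$ is a chart of curvature $c$. \qed

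\section{Proof of Proposition \ref{pull}}\label{pfpull}

Fix values $\varphi f$ with $p(\varphi f)=t(pf)$ and $\varphi1=1$; they exist since $p$ is full. Consider arbitrary tracks $\varphi\alpha\colon\varphi f\rr\varphi f'$ and $\varphi_{f,g}\colon\varphi f\,\varphi g\rr\varphi(fg)$, subject to no axioms, and put $\varphi_X=0^\square$. The formulas (\ref{pullback}) still define functions $d^\varphi$ and $m^\varphi$. Note that $f$ acts on $t^*E$ as $\varphi f$ acts on $E$.

We apply $d$ to both sides of each axiom in the Appendix.
\begin{itemize}
\item Axiom (P1) becomes (G1) for $d^\varphi$.
\item Axiom (P2) becomes
$$d^\varphi(\alpha\beta)+d\varphi_{f,g}=d\varphi_{f',g'}+d^\varphi\alpha\cdot g+f\cdot d^\varphi\beta+m(\varphi f',\varphi g')-m(\varphi f,\varphi g),$$
which is (G2) for $(d^\varphi,m^\varphi)$.
\item Axiom (P3) becomes $m^\varphi(f,1)=0=m^\varphi(1,f)$.
\item The left and right sides of (P4) become
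\begin{align*}
&m^\varphi(fg,h)+m^\varphi(f,g)\cdot h-m(\varphi f,\varphi g)\cdot h-m(\varphi f\,\varphi g,\varphi h),\\
&m^\varphi(f,gh)+f\cdot m^\varphi(g,h)-f\cdot m(\varphi g,\varphi h)-m(\varphi f,\varphi g\,\varphi h).
\end{align*}
Their difference is
\begin{equation}\label{defect}
\delta m(\varphi f,\varphi g,\varphi h)-\delta m^\varphi(f,g,h),
\end{equation}
so (P4) becomes $\delta m^\varphi=t^*c(\omega)$.
\end{itemize}

(1) For a pseudofunctor, these four identities say that $\varphi^*\omega$ is a gauge of curvature $t^*c(\omega)$. Additivity, compatibility with $\lambda_*$ and $\varphi^*b=t^*b$ are visible in (\ref{pullback}). Pull-back preserves $\sim$ because $\varphi^*\nabla u=\nabla(u\varphi)$; for the second components this is
$$\delta u(\varphi f,\varphi g)+u(\varphi f\,\varphi g)-u(\varphi(fg))=\delta(u\varphi)(f,g).$$
Finally $d^{\psi\varphi}\alpha=d^\psi(\varphi\alpha)$, and (\ref{comp}) gives $m^{\psi\varphi}(f,g)=m^\psi(\varphi f,\varphi g)+d^\psi\varphi_{f,g}$. Hence $(\psi\varphi)^*=\varphi^*\psi^*$.

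(2) Let $\omega$ be a chart. By (\ref{bij}), the functions $d^\varphi$ and $m^\varphi$ can be prescribed at will by choosing the tracks $\varphi\alpha$ and $\varphi_{f,g}$. Also by (\ref{bij}), each axiom is \emph{equivalent} to the identity obtained from it above, and the second condition in (\ref{over}) is equivalent to $d^\varphi\sigma_f(a)=\bar ta$. So $\varphi$ is a pseudofunctor over $(t,\bar t)$ exactly when $(d^\varphi,m^\varphi)$ is a gauge of type $\bar t$ and curvature $t^*c(\omega)$.

(3) By (\ref{bij}), families of tracks $\xi_f\colon\varphi f\rr\psi f$ correspond bijectively to functions $u(f)=d\xi_f$. Applying $d$ turns (H1), (H2) and (H3) into the equivalent conditions
$$d^\varphi\alpha-d^\psi\alpha=u(f)-u(f'),\qquad m^\varphi-m^\psi=\delta u,\qquad u(1)=0.$$
Together they say that $u$ is normalized and $\varphi^*\omega-\psi^*\omega=\nabla u$. \qed

\section{Sections and characteristic cocycles}\label{compare}

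This section is not needed for Theorem \ref{main}. Given $(\A,[\varphi])$, choose maps $\ell x$ as in Section \ref{pfgauge}, and tracks $\mu_{x,y}\colon\ell x\,\ell y\rr\ell(xy)$ and $\nu_x\colon\varphi(\ell x)\rr\ell(tx)$ which are trivial when an index is an identity. In \cite{BM} the characteristic class is defined by the pair $(c_\A,b_\varphi)$, where
\begin{align*}
\sigma(c_\A(x,y,z))&=\mu_{xy,z}\vc(\mu_{x,y}\,\ell z)\vc(\ell x\,\mu_{y,z})^\vi\vc\mu_{x,yz}^\vi,\\
\sigma(b_\varphi(x,y))&=\mu_{tx,ty}\vc(\nu_x\nu_y)\vc\varphi_{\ell x,\ell y}^\vi\vc\varphi(\mu_{x,y})^\vi\vc\nu_{xy}^\vi.
\end{align*}

\begin{prop}
The pair $(c_\A,b_\varphi)$ represents $(\A,[\varphi])$ in the sense of (\ref{rep}).
\end{prop}

\begin{proof}
For a gauge $\omega=(d,m)$ on $\A$, let $\ell^*\omega$ be the normalized $2$-cochain $m(\ell x,\ell y)+d\mu_{x,y}$ of $\C$. As for pseudofunctors, $\ell^*b=b$ and $\ell^*\nabla u=\delta(u\ell)$. Replacing a chart $\omega$ by $\omega-\ell^*\omega$, we obtain a chart with $\ell^*\omega=0$. The computation (\ref{defect}), with $(\ell,\mu)$ in place of $\varphi$, then gives $c_\A=c(\omega)$.

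Put $w(x)=d\nu_x$. Applying $d$ to the definition of $b_\varphi$ gives
$$b_\varphi=t^*\ell^*\omega+\delta w-\ell^*\varphi^*\omega=\delta w-\ell^*\varphi^*\omega.$$
If $\bar t_*\omega=\varphi^*\omega+b+\nabla u$, then applying $\ell^*$ gives $b=-\ell^*\varphi^*\omega-\delta(u\ell)$. So $b_\varphi-b$ is a coboundary, and $b_\varphi$ also satisfies (\ref{rep}).
\end{proof}

\begin{rem}\label{sign}
The formula for $b_\varphi$ gives $b_{\varphi+s}=b_\varphi-s$, which accounts for our sign in $\partial$. Section 12 of the arXiv version of \cite{BM} prints $b_\varphi+s$ here, and no formula for $\partial$ is given there. With the convention $\partial[s]=[0,s]$, Theorem \ref{main} holds if $[s]$ acts by $\varphi\mapsto\varphi+(-s)$.
\end{rem}

\appendix

\section{Pseudofunctors and homotopies}

A \emph{pseudofunctor} $\varphi\colon\A\pf\B$ sends objects, maps and tracks to objects, maps and tracks, respecting sources and targets. It comes with tracks $\varphi_{f,g}\colon\varphi f\,\varphi g\rr\varphi(fg)$ and $\varphi_X\colon\varphi(1_X)\rr1_{\varphi X}$ such that
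\begin{align}
\varphi(\alpha'\vc\alpha)&=\varphi\alpha'\vc\varphi\alpha,\tag{P1}\\
\varphi(\alpha\beta)\vc\varphi_{f,g}&=\varphi_{f',g'}\vc(\varphi\alpha\,\varphi\beta),\tag{P2}\\
\varphi_{f,1_X}=\varphi f\,\varphi_X,&\qquad\varphi_{1_Y,f}=\varphi_Y\,\varphi f,\tag{P3}\\
\varphi_{fg,h}\vc(\varphi_{f,g}\,\varphi h)&=\varphi_{f,gh}\vc(\varphi f\,\varphi_{g,h}).\tag{P4}
\end{align}
Since tracks are invertible, (P1) implies that identity tracks are preserved. We call $\varphi$ \emph{reduced} if $\varphi(1_X)=1_{\varphi X}$ and $\varphi_X=0^\square$ for all $X$. Composites are defined by
\begin{equation}\label{comp}
(\psi\varphi)_{f,g}=\psi(\varphi_{f,g})\vc\psi_{\varphi f,\varphi g},\qquad(\psi\varphi)_X=\psi_{\varphi X}\vc\psi(\varphi_X).
\end{equation}

A \emph{homotopy} between pseudofunctors $\varphi,\psi$ which agree on objects is a family of tracks $\xi_f\colon\varphi f\rr\psi f$ such that
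\begin{align}
\xi_{f'}\vc\varphi\alpha&=\psi\alpha\vc\xi_f,\tag{H1}\\
\xi_{fg}\vc\varphi_{f,g}&=\psi_{f,g}\vc(\xi_f\xi_g),\tag{H2}\\
\varphi_X&=\psi_X\vc\xi_{1_X}.\tag{H3}
\end{align}
These are the pseudonatural transformations with identity components, or icons. The existence of a homotopy is an equivalence relation $\simeq$ compatible with composition, see \cite{La}. The following lemma is standard, compare the Appendix of \cite{BM}.

\begin{lem}\label{reduce}
Each homotopy class of pseudofunctors has a reduced representative.
\end{lem}

\begin{proof}
Given $\varphi$, put $\xi_{1_X}=\varphi_X$, and $\xi_f=0^\square$ for all other maps. Let $\psi f$ be the target of $\xi_f$, and define $\psi\alpha$, $\psi_{f,g}$ and $\psi_X$ by solving (H1), (H2) and (H3). By the interchange law, each axiom for $\psi$ is the corresponding axiom for $\varphi$, composed at source and target with tracks built from $\xi$. For instance, each side of (P4) for $\psi$ equals $\xi_{fgh}\vc\kappa\vc(\xi_f\xi_g\xi_h)^\vi$, where $\kappa$ is the same side of (P4) for $\varphi$. Thus $\psi$ is a pseudofunctor homotopic to $\varphi$, with $\psi(1_X)=1$ and $\psi_X=0^\square$.
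\end{proof}

\end{document}
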